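# Short proofs of two theorems of Wang and Xie on Willmore surfaces in four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xie proved that the Clifford torus in $\mathbb{CP}^2$ is strictly Willmore-stable, using a general second variation formula for Willmore surfaces in four-manifolds. We prove this from the second variation of area and Fourier series alone. We also give a half-page proof of their other main theorem, that a minimal Willmore two-sphere in a locally symmetric four-manifold is superminimal. That proof shows that the Willmore hypothesis is unnecessary.

## 1. Introduction

### Statements

Let $x:\Sigma\to N$ be an immersion of a closed oriented surface in a Riemannian manifold. Write $B$ for its second fundamental form, $H=\frac12\operatorname{tr}B$ for its mean curvature vector, $\mathcal A$ for its area, and $\bar K$ for the ambient sectional curvature of its tangent planes. The conformal Willmore functional is
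$$
\mathcal W=\frac12\int_\Sigma|\mathring B|^2\,dA=\int_\Sigma(|H|^2+\bar K)\,dA-2\pi\chi(\Sigma).
$$
The two expressions agree by the Gauss equation and the Gauss–Bonnet theorem.

Give $\mathbb{CP}^2$ the Fubini–Study metric of holomorphic sectional curvature $4$, so that
$$
\langle R(U,V)V,U\rangle=|U\wedge V|^2+3\langle JU,V\rangle^2. \tag{1}
$$
Let $\omega=\langle J\cdot,\cdot\rangle$, and define the function $C$ by $x^*\omega=C\,dA$. Then $\bar K=1+3C^2$. For a torus, $\mathcal W$ and the companion functional $\mathcal W^-$ of Montiel and Urbano [MU] are
$$
\mathcal W=\mathcal A+\int(|H|^2+3C^2)\,dA,\qquad \mathcal W^-=2\mathcal A+\int|H|^2\,dA. \tag{2}
$$

The Clifford torus is $T=\{[z_1:z_2:z_3]:|z_1|=|z_2|=|z_3|\}$. Let $\mathcal K$ be the space of normal components along $T$ of the Killing fields of $\mathbb{CP}^2$. Following [WX, Theorem 6.3], *strictly stable* means that the second variation is nonnegative on normal fields and that its null space is exactly $\mathcal K$.

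Since $T$ is Lagrangian, each normal field is $V=JX$ with $X$ tangent. Define $\operatorname{curl}X$ by $dX^\flat=(\operatorname{curl}X)\,dA$. The variation $V$ is called *Lagrangian* if $\operatorname{curl}X=0$.

**Theorem A.** *The Clifford torus is critical for $\mathcal W$ and $\mathcal W^-$. Let $Q$ and $Q^-$ be their second variations.*

1. *$T$ is strictly Willmore-stable: $Q\ge0$, and its null space is the $6$-dimensional space $\mathcal K$. Moreover, $Q(V)\ge12\|V\|_{L^2}^2$ for $V\perp\mathcal K$, and the constant $12$ is sharp.*
2. *$Q^-\ge 0$ on all normal fields, and $T$ is strictly $\mathcal W^-$-stable among Lagrangian variations. The full null space of $Q^-$ has dimension $12$. It consists of the normal components of the projective vector fields induced by $z\mapsto Mz$, where $M$ is a complex $3\times3$ matrix with zero diagonal.*

A minimal surface in a four-manifold is *superminimal* if $\langle B(\partial_w,\partial_w),B(\partial_w,\partial_w)\rangle\equiv0$. Here $w$ is a conformal coordinate, and the metric is extended complex bilinearly.

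**Theorem B.** *Every minimal immersion of $S^2$ in a locally symmetric Riemannian four-manifold is superminimal.*

Theorem A is Theorem 2 of [WX], with one necessary correction. That theorem also calls $T$ "strictly stable for $\mathcal W^-$", but the argument given for this clause [WX, Remark 6.4] shows only $Q^-\geq0$. With the definition above and arbitrary variations, the clause is false, because the nullity is $12$ rather than $6$. The six extra null directions were found by P. Wang, Xie and Zhao [WXZ]. Part 2 states what is true.

Theorem B is Theorem 1 of [WX] without the hypothesis that the sphere is Willmore.

### Previous work

Montiel and Urbano [MU] obtained (2), showed that minimal Lagrangian surfaces are critical, and conjectured that $T$ minimizes $\mathcal W^-$ among tori, or among Lagrangian tori.

Wang and Xie [WX] proved strict Willmore stability. They compute by moving frames the second variation at an arbitrary Willmore surface in an arbitrary four-manifold. They then specialize it to $T$, estimate a mixed term, and analyse the equality case. This is the only earlier proof that I know.

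The recent paper [WXZ] proves that $T$ minimizes $\mathcal W$ and $\mathcal W^-$ among Lagrangian tori, and constructs non-Lagrangian deformations that decrease $\mathcal W^-$. Its minimizing theorem does not cover non-Lagrangian variations of $\mathcal W$, and it quotes [WX] for strict Willmore stability.

The proof of the sphere theorem in [WX] uses the Willmore equation, eight differentiated curvature identities, a theorem of Chern on isolated zeros, and a case analysis. For particular targets, superminimality of minimal spheres is well known: see [Ca] for $S^4$, [EW] for $\mathbb{CP}^2$, and [TU] for $S^2\times S^2$.

### What is new

The contributions are the proofs of Theorem A(1) and Theorem B.

For Theorem A, both $H$ and $C$ vanish on $T$. So (2) is a multiple of area plus squares of quantities that vanish on $T$, and those quantities need only be differentiated once. The result is an exact diagonal formula, (9) below, which displays both the sign and the null space. Neither the Willmore equation nor the general second variation formula of [WX] is used or reproved.

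Several ingredients have precedents. Expressing a Willmore Hessian through the Jacobi operator is Weiner's idea for minimal surfaces in spheres [We]; see also [KW]. The first variation of $C$ appears in [MU]. Formula (8), which we derive directly, is a case of Oh's formula [Oh]. Formula (6), and the inequality obtained by dropping the last term of (5), are recorded in [WX, Remark 6.5] as outputs of their general computation. I claim no novelty for the stability or nullity of $\mathcal W^-$.

For Theorem B, we use the Hopf–Calabi method of holomorphic differentials, keeping track of the degree of the normal bundle as in twistor theory [ES]. The new step is to apply it to the single vector $R(Z,n)Z$ defined in Section 3. This needs no case analysis, no classification of symmetric spaces, and no Willmore equation.

## 2. Proof of Theorem A

We use the classical variation formulas for area [Si]. The first is $\mathcal A'=-2\int\langle H,V\rangle$. At a minimal surface, for a normal field $V$, the second is
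$$
\mathcal A''=\int\langle LV,V\rangle=\int\Big(|\nabla^\perp V|^2-\sum_r\langle R(e_r,V)V,e_r\rangle-\sum_{r,s}\langle B(e_r,e_s),V\rangle^2\Big). \tag{3}
$$
Here $e_1,e_2$ is an orthonormal tangent frame and $L$ is the self-adjoint Jacobi operator. Differentiating the first formula in a two-parameter variation gives the usual equivalent form of (3), namely $H'=-\frac12LV$.

### Step 1. Reduction to area

Let $x$ be a minimal Lagrangian torus, and let $x_t$ be a variation with initial velocity $V=JX$. Since $\omega$ is closed, Cartan's formula gives
$$
\partial_t|_{t=0}\,x_t^*\omega=d\big(\omega(JX,dx(\cdot))\big)=-dX^\flat .
$$
As $H$ and $C$ vanish at $t=0$, it follows that
$$
|H_t|^2=\tfrac14t^2|LV|^2+O(t^3),\qquad C_t^2=t^2(\operatorname{curl}X)^2+O(t^3). \tag{4}
$$
Insert (4) in (2). Both functionals are critical at $x$, and their second derivatives are
$$
Q(V)=\int\Big(\tfrac12|LV|^2+\langle LV,V\rangle+6(\operatorname{curl}X)^2\Big)\,dA, \tag{5}
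$$
$$
Q^-(V)=\int\Big(\tfrac12|LV|^2+2\langle LV,V\rangle\Big)\,dA. \tag{6}
$$
Normal velocities suffice, because both functionals are invariant under reparametrization.

### Step 2. The Jacobi operator of $T$

Let $P=\{\theta\in\mathbb R^3:\theta_1+\theta_2+\theta_3=0\}$. Define $z:P\to S^5\subset\mathbb C^3$ by $z_p=e^{i\sqrt3\,\theta_p}/\sqrt3$. Then $\theta\mapsto[z(\theta)]$ covers $T$.

For $a\in P$ we have $\partial_az_p=i\sqrt3\,a_pz_p$. The Hermitian products are therefore $(\partial_az,z)=0$ and $(\partial_az,\partial_bz)=a\cdot b$. So $z$ is horizontal for the Hopf fibration, the covering $P\to T$ is a local isometry, and $T$ is Lagrangian. We identify tangent fields on $T$ with maps $X:T\to P$.

The Hopf fibration is a Riemannian submersion, so for $a,b,c\in P$,
$$
\langle B(a,b),Jc\rangle=\operatorname{Re}(\partial_a\partial_bz,\,i\partial_cz)=\sqrt3\sum_pa_pb_pc_p. \tag{7}
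$$
An orthonormal basis $e_1,e_2$ of $P$ satisfies $\sum_r(e_r)_p(e_r)_q=\delta_{pq}-\frac13$. Hence the trace of (7) in $a,b$ is $\frac{2}{\sqrt3}\sum_pc_p=0$, and $T$ is minimal. Also
$$
\sum_{r,s}\langle B(e_r,e_s),Jc\rangle^2=3\sum_{p,q}\big(\delta_{pq}-\tfrac13\big)^2c_pc_q=|c|^2 .
$$
By (1), the curvature sum in (3) is $2|V|^2+3|V|^2$. Finally, $\nabla^\perp(JX)=J\nabla X$ because $J$ is parallel. Thus
$$
L(JX)=J(\Delta-6)X,\qquad\text{where }\Delta=-\partial_{e_1}^2-\partial_{e_2}^2. \tag{8}
$$

### Step 3. Fourier series

The characters of $T\cong U(1)^3/U(1)$ are $E_k=e^{i\sqrt3\,k\cdot\theta}$, for $k\in\mathbb Z^3\cap P$. They satisfy $\Delta E_k=6m_kE_k$, where
$$
m_k=\tfrac12|k|^2=k_1^2+k_1k_2+k_2^2
$$
is a nonnegative integer.

Write $X=\sum_kX_kE_k$, with $X_k\in P\otimes\mathbb C$ and $X_{-k}=\overline{X_k}$. Then $\operatorname{curl}X=i\sqrt3\sum_k(k\wedge X_k)E_k$, where $\wedge$ is the determinant on $P$. By Parseval's identity, (5), (6) and (8) give
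$$
\boxed{\;Q(JX)=6\mathcal A(T)\sum_k\Big[(m_k-1)(3m_k-2)\,|X_k|^2+3\,|k\wedge X_k|^2\Big]\;} \tag{9}
$$
and
$$
Q^-(JX)=6\mathcal A(T)\sum_k(m_k-1)(3m_k-1)\,|X_k|^2. \tag{10}
$$
For an integer $m$, the products $(m-1)(3m-2)$ and $(m-1)(3m-1)$ vanish if $m=1$ and are positive otherwise. **Hence $Q\geq 0$ and $Q^-\geq0$.**

### Step 4. The null spaces

The characters with $m_k=1$ are the six functions $3z_p\bar z_q$ with $p\ne q$. By (9), $Q(JX)=0$ exactly when only these modes occur and each $X_k$ is a multiple of $k$. Equivalently, $X=\nabla f$, where $f=(Sz,z)$ and $S$ is a Hermitian matrix with zero diagonal. These fields form a space of dimension $6$. Allowing diagonal entries in $S$ only adds a constant to $f$.

The Killing fields of $\mathbb{CP}^2$ are induced by $z\mapsto iSz$ with $S$ Hermitian. Since
$$
\operatorname{Re}(iSz,\,i\partial_cz)=\tfrac12\partial_c(Sz,z),
$$
the normal component of such a field is $\frac12J\nabla f$. **Hence the null space of $Q$ is $\mathcal K$.**

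If $JX\perp\mathcal K$, then $k\cdot X_k=0$ whenever $m_k=1$, and the corresponding bracket in (9) equals $6|X_k|^2$. Every other bracket is at least $2|X_k|^2$, with equality at $k=0$. This gives the sharp constant $12$ and proves part 1.

By (10), the null space of $Q^-$ consists of all $JX$ containing only modes with $m_k=1$. It has dimension $12$, and its curl-free elements are exactly $\mathcal K$. If $M$ has zero diagonal, the normal component of $z\mapsto Mz$ is given by
$$
\operatorname{Re}(Mz,\,i\partial_cz)=-\tfrac{\sqrt3}{2}\sum_{p\neq q}\big(M_{qp}c_q+\overline{M_{pq}}\,c_p\big)z_p\bar z_q .
$$
It therefore lies in this null space. It vanishes only if $M=0$, because $c_p$ and $c_q$ are independent linear forms on $P$. These matrices form a real vector space of dimension $12$, so they give the whole null space. This proves part 2. $\qquad\blacksquare$

## 3. Proof of Theorem B

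We use two standard facts about a compact Riemann surface. The $(0,1)$-part of a connection on a complex line bundle defines a holomorphic structure. A holomorphic section of a line bundle of negative degree is zero.

Let $x:S^2\to N$ be a minimal immersion, where $\nabla R=0$. Give $S^2$ the induced conformal structure, and let $K$ be its canonical bundle, of degree $-2$.

The normal bundle is orientable because $S^2$ is simply connected. Its complexification therefore splits into two null line bundles. They are preserved by $\nabla^\perp$ and are dual to each other under the bilinear metric. Call them $\ell$ and $\ell^{-1}$, **labelled so that $\deg\ell\ge0$**. Then
$$
K^r\ell^{-s}\ \text{ has no nonzero holomorphic section for } r\ge1,\ s\ge0. \tag{11}
$$

Let $w$ be a local conformal coordinate. Put $Z=x_w$, and let $D=\nabla_{\partial/\partial\bar w}$ be the ambient covariant derivative along $x$. Conformality and minimality say that $\langle Z,Z\rangle=0$ and $DZ=0$.

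Let $n$ be a local holomorphic frame of $\ell$, and let $n^*$ be the dual holomorphic frame of $\ell^{-1}$. The vectors $Dn$ and $Dn^*$ are tangent, by holomorphicity. They are orthogonal to $Z$, since $DZ=0$. A complex tangent vector orthogonal to $Z$ is a multiple of $Z$, so
$$
Dn,\ Dn^*\in\mathbb CZ. \tag{12}
$$

**Claim.** *The vector $v=R(Z,n)Z$ vanishes.*

By $\nabla R=0$ and (12), we have $Dv=R(Z,Dn)Z=0$. Also $\langle v,Z\rangle=0$, by skew-symmetry of $R$. So we can write
$$
v=aZ+bn+cn^*.
$$
Rescaling $Z$ by $f$ and $n$ by $g$ multiplies $a,b,c$ by $fg,\ f^2,\ f^2g^2$, respectively. Thus $a,b,c$ define global sections of $K\ell^{-1}$, $K^2$ and $K^2\ell^{-2}$.

The functions $b=\langle v,n^*\rangle$ and $c=\langle v,n\rangle$ are holomorphic, by $Dv=0$, (12) and $\langle v,Z\rangle=0$. So $b=c=0$ by (11). Now $0=Dv=a_{\bar w}Z$, so $a$ is holomorphic, and it too vanishes by (11). This proves the claim.

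The function $q=\langle B(Z,Z),n\rangle=\langle\nabla_{\partial/\partial w}Z,n\rangle$ defines a section of $K^2\ell^{-1}$. Using $DZ=0$, (12) and $\langle\nabla_{\partial/\partial w}Z,Z\rangle=0$, and then the symmetries of $R$, we get
$$
q_{\bar w}=\langle R(\bar Z,Z)Z,n\rangle=-\langle v,\bar Z\rangle=0 .
$$
By (11), $q=0$. Hence $B(Z,Z)$ is a multiple of the null vector $n$, and $x$ is superminimal. $\qquad\blacksquare$

## 4. A remark on complex curves

Wang and Xie make one further application of their second variation formula [WX, Remark 6.6], later generalized in [X]. On a closed complex curve in $\mathbb{CP}^2$, every nonzero eigenvalue of $L$ is at least $12$. The method of Step 1 gives this too.

As in [WX], we use the fact that a complex curve minimizes two functionals in its regular homotopy class: area, by Wirtinger's inequality, and $\mathcal W^+=\int(|H|^2+6C^2)\,dA$, by [MU, Proposition 3].

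Along a variation we have $C_t\le1=C_0$, so $1-C_t=O(t^2)$. Also $\int C_t\,dA_t=\int x_t^*\omega$ is constant. Writing $C^2=(1-C)^2+2C-1$ gives
$$
\mathcal W^+(x_t)=\text{const}+\int|H_t|^2\,dA_t-6\mathcal A(x_t)+O(t^4).
$$
Suppose $LV=\mu V$ with $\|V\|_{L^2}=1$. The two minimizing properties give $\mu\ge0$ and $\frac12\mu^2-6\mu\ge0$. Hence $\mu=0$ or $\mu\ge12$.
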